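\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\gsf}{g_{\mathrm{sf}}}
\newcommand{\gck}{g_{\mathrm{CK}}}
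\newcommand{\hP}{\hat{\Pi}}

\begin{document}

\title{The asymptotic geometry of moduli spaces of periodic monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cherkis and Kapustin predicted the asymptotic form of the $L^2$--metric on the moduli space $\M_{n,k}$ of charge $k$ monopoles on $\R^2\times\Sph^1$ with $n$ singularities. We prove their formula in every charge. It follows from a sharper result: the metric is exponentially close to the semi-flat metric of the Seiberg--Witten integrable system, both for widely separated monopoles and in the large radius limit.

We deduce that $\M_{n,k}$ has a unique asymptotic cone and that geodesic balls have volume asymptotic to a constant times $r^{2k-2}$. When $n<2k$ the cone is the flat orbifold $\C^{k-1}/S_k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\R^2\times\Sph^1$, with coordinates $z=x_1+ix_2$ and $t\in\R/2\pi\Z$. A \emph{periodic monopole} is a connection $A$ and a Higgs field $\Phi$ on $X$ that solve the Bogomolny equation
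\begin{equation}\label{eq:Bog}
\ast F_A=d_A\Phi
\end{equation}
away from a finite set $S$ of Dirac singularities.

Cherkis and Kapustin \cite{CK1,CK2} identified the moduli space $\M_{n,k}$ of $SO(3)$ periodic monopoles of charge $k$ with $n\le 2k$ singularities with the Coulomb branch of $\mathcal N=2$ supersymmetric $SU(k)$ gauge theory with $n$ quarks, compactified on a circle. There are two predictions for its $L^2$--metric $g$. Treating distant monopoles as point particles, they computed an explicit asymptotic metric \cite{CK3}. On the other hand, Seiberg--Witten \cite{SW} and Gaiotto--Moore--Neitzke \cite{GMN} argued that the metric of such a Coulomb branch is exponentially close to a \emph{semi-flat} metric, determined by the periods of a family of algebraic curves.

Foscolo proved that $\M_{n,k}$ is generically a hyperk\"ahler manifold of dimension $4(k-1)$ \cite{F1} and constructed points in it by gluing \cite{F2}. The asymptotics of the metric were left open in \cite{F2}. In this paper we prove both predictions for all $k\ge2$ and $0\le n\le 2k$, under the genericity assumption \eqref{eq:generic}, and we determine the large scale geometry of $\M_{n,k}$.

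The monodromy of a monopole around the circle defines a \emph{spectral curve}
\begin{equation}\label{eq:curve}
C_P:\quad y^2-P(z)\,y+Q(z)=0,\qquad Q(z)=q\prod_{i=1}^n(z-m_i).
\end{equation}
Here the $m_i$ are the projections of the singularities to the plane and $|q|=e^{-2\pi v}$, where $v$ is the mass. The polynomial $P$ has degree $k$ and varies in an affine space $\B$ of dimension $k-1$. The general fibre of $\M_{n,k}\to\B$ is the Jacobian of $C_P$, and the semi-flat metric $\gsf$ is defined in \eqref{eq:sf}. Roughly, we call $P$ $(d,\epsilon,R)$--separated if the branch points of $C_P$ come singly or in pairs, these groups are at distance of order at least $d$ from each other and from the $m_i$, and all the data have size at most $R$. Definition \ref{def:sep} makes this precise.

\begin{thm}\label{thm:sf}
There exist $c,C>0$, depending only on $k$ and $\epsilon$, such that if $P$ is $(d,\epsilon,R)$--separated and $d\ge C\log R$ then
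\[
|g-\gsf|_{\gsf}\le Ce^{-cd}
\]
at every monopole with spectral curve $C_P$.
\end{thm}

The hypothesis holds for widely separated monopoles, along generic rays in $\B$ when $n=2k$, and on compact sets of general curves in the large radius limit (Remark \ref{rem:regimes}).

To state the formula of Cherkis and Kapustin, let $\mathbf z=(z_1,\dots,z_k)$ be the roots of $P$. Let $d$ and $\overline d$ be the least and the greatest of the distances $|z_j-z_l|$ and $|z_j-m_i|$. On $\mathfrak t=\{\xi\in\R^k:\sum\xi_j=0\}$ define real quadratic forms $V$ and $W$ by
\begin{equation}\label{eq:tauCK}
(W+iV)(\xi,\xi)=\frac{i}{2\pi}\Big(\sum_{j<l}(\xi_j-\xi_l)^2\log (z_j-z_l)^2-\sum_j\xi_j^2\log Q(z_j)\Big).
\end{equation}
Given angles $\mathbf t$ and $\psi$, with differentials in $\mathfrak t$ and $\mathfrak t^*$ respectively, the metric of \cite{CK3} is, up to normalisation,
\[
\gck=4\pi\big\{V(d\mathbf z,d\overline{\mathbf z})+V(d\mathbf t,d\mathbf t)+V^{-1}(d\psi-Wd\mathbf t,\,d\psi-Wd\mathbf t)\big\}.
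\]
One thinks of $(z_j,t_j)$ and $\psi_j$ as the position and the phase of the $j$th monopole.

\begin{thm}\label{thm:CK}
Fix $K>1$. Consider the region of $\M_{n,k}$ where $\overline d\le Kd$, $d$ is sufficiently large and $\varepsilon=e^{-2\pi v}d^{\,n-2k}$ is sufficiently small. Locally over $\B$ there are angular coordinates $\mathbf t,\psi$ on the fibres such that
\[
|g-\gck|_{\gck}\le C\big(\varepsilon+e^{-cd}\big).
\]
\end{thm}

For $n<2k$ the condition on $\varepsilon$ follows from that on $d$, so the mass is arbitrary. This includes the cases $n=2k-2$ and $n=2k-1$, in which the constituents do not become point-like and the gluing construction of \cite{F2} needs a large mass.

Our last result is global. In charge $2$ quadratic volume growth is part of the conjecture of Cherkis and Kapustin that $\M_{n,2}$ is a gravitational instanton of type ALG. The following is its counterpart in every charge.

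\begin{thm}\label{thm:cone}
The rescalings $(\M_{n,k},r^{-2}g,o)$ converge in the pointed Gromov--Hausdorff sense as $r\to\infty$, and $r^{2-2k}\vol B(o,r)$ has a finite positive limit.
\begin{itemize}
\item[(i)] If $n<2k$, the limit space is the flat orbifold $(\mathfrak t\otimes\C)/S_k=\C^{k-1}/S_k$, and
\[
\lim_{r\to\infty}\frac{\vol B(o,r)}{r^{2k-2}}=\frac{(16\pi^4)^{k-1}}{k!\,(k-1)!}.
\]
\item[(ii)] If $n=2k$, the limit space is the metric completion of the special K\"ahler metric \eqref{eq:conformal} of the curves \eqref{eq:curve} with all $m_i=0$.
\end{itemize}
\end{thm}

For monopoles on $\R^3$ the analogue of Theorem \ref{thm:CK} is due to Bielawski \cite{Bi}. Semi-flat asymptotics for Hitchin moduli spaces were established in \cite{MSWW,DN,Fr,Mo3}, and for rank $2$ wild Higgs bundles in \cite{CL,Cao}; see also \cite{FMSW}. The four-dimensional spaces in these works include those that correspond to $k=2$ under the Nahm transform. The metric of $\M_{0,2}$ was studied by approximate and numerical methods in \cite{MW}. To our knowledge no asymptotic formula for $g$ had been proved when $k\ge3$. We do not determine the optimal exponent $c$ in Theorem \ref{thm:sf}.

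The proof uses neither gluing nor the Nahm transform. Its main steps are the following.
\begin{itemize}
\item[(i)] Every monopole is exponentially close to an abelian one far from the branch points of its spectral curve. This is an analogue of Simpson's main estimate for harmonic bundles \cite{Si}. The proof combines a differential inequality with a global bound that depends only on the charge.
\item[(ii)] Near the branch points we do not approximate the monopole at all. Its monodromy and its Higgs field supply enough \emph{exact} solutions of the Laplace equation to match any holomorphic differential on the curve. This computes the metric on the fibres.
\item[(iii)] Two conservation laws, one for the monodromy and one for translations in $t$, show that the orthogonal complement of the fibres is close to the Gauss--Manin connection.
\end{itemize}
The idea of turning the contribution of the non-abelian region into a boundary term goes back, for Hitchin's metric, to Dumas and Neitzke \cite{DN}.

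\subsection*{Plan of the paper}
Section \ref{sec:prelim} introduces the spectral data and the semi-flat metric, and Section \ref{sec:apriori} contains the a priori estimates. Section \ref{sec:system} collects the global properties of the map $\M_{n,k}\to\B$. These are auxiliary and are close to results of \cite{CK2,CH,Mo2}; we include proofs in the form we need. Theorem \ref{thm:sf} is proved in Section \ref{sec:comparison}, and Theorems \ref{thm:CK} and \ref{thm:cone} in Section \ref{sec:large}.

\section{Preliminaries}\label{sec:prelim}

We write $\Delta=\sum\partial^2$ for the Laplacian, $B_r(z)$ for a disc in $\C$, and $f_\av$ for the average of $f$ over $0\le t\le2\pi$.

\subsection{The moduli space}
Fix $k\ge2$, a set $S=\{p_1,\dots,p_n\}$ with $n\le 2k$, and a mass $v\in\R$, with $v>0$ if $n=2k$. Let $m_i=z(p_i)$. We assume throughout that
\begin{equation}\label{eq:generic}
\text{the $m_i$ are distinct and no $k$ of them add up to zero.}
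\end{equation}
Let $\mathsf L_p$ be the periodic Dirac monopole singular at $p$ \cite[\S2.2]{F2}. It has $i\Phi=G_p$, where $G_p=-\frac1{2\rho}+O(1)$ at distance $\rho$ from $p$ and $2\pi(G_p)_\av=\log|z-z(p)|$.

It is convenient to lift the structure group to $U(2)$. Thus we consider solutions of \eqref{eq:Bog} on a Hermitian bundle $E\to X\setminus S$ of rank $2$ with the following properties.
\begin{itemize}
\item[(a)] $\det E$ is the tensor product of the $\mathsf L_{p_i}$ and of a fixed flat line bundle with $i\Phi=-v$.
\item[(b)] Each $p_i$ is a Dirac singularity of weights $(1,0)$. That is, if $\theta$ is the connection form of the Hopf map $B^4\to B^3$ centred at $p_i$, the anti-self-dual connection $A-2\rho\,\Phi\,\theta$ extends smoothly to an equivariant bundle on $B^4$ with these weights at the origin \cite{Kr,MY}.
\item[(c)] In some gauge near infinity, $(A,\Phi)$ differs from $L_1^0\oplus L_2^0$ by $O(|z|^{-1-\tau})$ for some $\tau>0$, with first derivatives $O(|z|^{-2-\tau})$. Here $L_1^0=\mathsf L_0^{k}$ and $L^0_2=\det E\otimes(L_1^0)^{-1}$.
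\end{itemize}
The trace-free part $(A^\circ,\Phi^\circ)$ then satisfies the boundary conditions of \cite[\S3.1]{F2}. Conversely, a monopole satisfying those conditions has such a lift once the origin of $X$ is placed at its centre of mass. The $SO(3)$ conditions fix the sum of the $t$--coordinates of the constituents only modulo $\pi$, while (c) fixes it modulo $2\pi$. We denote by $\M=\M_{n,k}$ the corresponding open and closed subset of the $SO(3)$ moduli space.

Introduce the operators
\[
D_1=\nabla_t-i\Phi,\quad D_2=\nabla_{x_1}+i\nabla_{x_2},\qquad D_1'=\nabla_t+i\Phi,\quad D_2'=\nabla_{x_1}-i\nabla_{x_2}.
\]
The formal adjoint of $D_j$ is $-D_j'$, and \eqref{eq:Bog} is equivalent to
\begin{equation}\label{eq:DD}
[D_1,D_2]=0,\qquad [D_1,D_1']+[D_2,D_2']=0.
\end{equation}
Hence $\sum D_j'D_j=\sum D_jD_j'=\nabla^2+\Phi^2$. A section is \emph{harmonic} if this operator kills it, and \emph{mini-holomorphic} if $D=(D_1,D_2)$ does. For a mini-holomorphic section $\sigma$ of $E$, or of a bundle built from $E$,
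\begin{equation}\label{eq:subharm}
\Delta|\sigma|^2=|D_1'\sigma|^2+|D_2'\sigma|^2.
\end{equation}

Give trace-free endomorphisms the norm $|\xi|^2=2\tr\xi\xi^*$. A variation $\alpha=(\alpha_1,\alpha_2)$ of $(D_1,D_2)$ is \emph{closed} if $D_1\alpha_2=D_2\alpha_1$ and \emph{coclosed} if $D_1'\alpha_1+D_2'\alpha_2=0$. We will see that \eqref{eq:generic} excludes reducible monopoles. By \cite[Theorem 1.5]{F1}, $\M$ is then either empty or a hyperk\"ahler manifold of dimension $4(k-1)$. Its tangent space consists of the trace-free, closed and coclosed $\alpha\in L^2$, and
\[
g(\alpha,\alpha)=\int_X|\alpha_1|^2+|\alpha_2|^2,\qquad I\alpha=i\alpha,\qquad J\alpha=(\alpha_2^*,-\alpha_1^*).
\]

If $\alpha$ is closed and compactly supported in $X\setminus S$, minimising $\|\alpha-D\xi\|_{L^2}$ produces a tangent vector $\alpha-D\xi$, the \emph{harmonic projection} of $\alpha$. The minimum is attained by irreducibility. The minimiser $\xi$ is bounded, because off a compact set $|\xi|$ is subharmonic with finite Dirichlet energy.

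Points, vertical circles and the end of $X$ all have zero capacity. Logarithmic cut-offs therefore justify any integration by parts that pairs a bounded factor with a square integrable one, and we do this without comment. For instance, $\|D\xi\|^2_{L^2}=\|\nabla_A\xi\|^2_{L^2}+\|[\Phi,\xi]\|^2_{L^2}$ for bounded $\xi$ of finite energy.

\subsection{Spectral data}
The monodromy $M$ of $D_1$ around the circle is a mini-holomorphic endomorphism of $E$. In suitable holomorphic frames, transport past $p_i$ is $\operatorname{diag}(z-m_i,1)$ \cite{CH}. So $M$ is defined on all of $X\setminus S$, and it is bounded near $S$ by Hartogs' theorem on $B^4$. Its determinant is the polynomial $Q$ of \eqref{eq:curve}. We normalise $L_1^0$ to have monodromy $z^k$.

Let $y_1,y_2$ be the eigenvalues of $M$, let $L_1,L_2$ be the eigenlines, and let $\Pi$ be the projection onto $L_1$ along $L_2$. Set
\[
P=\tr M,\qquad \Theta=P^2-4Q,\qquad \Lambda=\log(y_1/y_2),\qquad \hP=\Pi-\tfrac12 .
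\]
Both $\Lambda$ and $\hP$ change sign under the involution $\iota$ of $C_P$ that exchanges the sheets. We may assume that the plane $t=0$ avoids $S$.

\begin{lemma}\label{lem:end}
Near infinity $y_1=z^k+O(z^{k-2})$ and $\Pi$ is bounded. Each $L_j$ has a mini-holomorphic generator $\sigma_j$ over $\{|z|\gg1,\ 0\le t\le2\pi\}$ whose norm is comparable with that of a fixed generator $\sigma_j^0$ of $L_j^0$.
\end{lemma}

\begin{proof}
On each circle, $D_1$ differs by $O(|z|^{-1-\tau})$ from a diagonal operator whose entries are a definite distance apart. By the contraction principle, the Riccati equation for an invariant line has a periodic solution of that size near each summand. The operators induced on these lines differ from those of $L_j^0$ by $O(|z|^{-1-\tau})$. Hence the holomorphic function $y_1/z^k-1$ is $O(z^{-2})$. In the coordinate $1/z$ the perturbation of $D_2$ lies in $L^p$ for some $p>2$, so it is removed by a bounded gauge transformation with bounded inverse.
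\end{proof}

Since $P=y_1+Q/y_1$, it is a polynomial of degree $k$ whose two top coefficients are fixed. The others are coordinates on $\B$:
\[
P=P_0+u_2z^{k-2}+\dots+u_k.
\]
Write $\varpi\colon\M\to\B$ for the map sending a monopole to $P$. The polynomial $\Theta$ has degree $2k$, so $C_P$ compactifies to a curve of arithmetic genus $k-1$ with two points over $z=\infty$. This curve is integral. Otherwise $y_1$ would be a monic factor of $Q$ of degree $k$ whose roots add up to zero, contrary to \eqref{eq:generic}. In particular there are no reducible monopoles.

The restriction of $E$ to $t=0$ is a holomorphic bundle on $\C$, which we extend over $\infty$ using $\sigma_1,\sigma_2$. The action of $M$ makes it the direct image of a torsion-free sheaf $\Lc$ of rank one on $C_P$. The degree of $\Lc$ is fixed by $\det E$. The pair $(P,\Lc)$ depends holomorphically on $(D_1,D_2)$. Along a tangent vector $\alpha$,
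\begin{equation}\label{eq:dotLambda}
\dot\Lambda=\frac{2\dot P}{\sqrt\Theta}=-2\int_0^{2\pi}\tr(\hP\alpha_1)\,dt .
\end{equation}

Over the normalisation of $C_P$ the eigenlines form a smooth line subbundle $L$ of the pull-back of $E$. With respect to $L\oplus L^\perp$ the operators $D_j$ are upper triangular. Call their off-diagonal entries $\beta_j$, and put $|\beta|^2=|\beta_1|^2+|\beta_2|^2$. The off-diagonal part of \eqref{eq:DD} reads
\begin{equation}\label{eq:beta}
D_1\beta_2=D_2\beta_1,\qquad D_1'\beta_1+D_2'\beta_2=0,
\end{equation}
and \eqref{eq:subharm} gives, for a mini-holomorphic generator $\sigma$ of $L$,
\begin{equation}\label{eq:logsigma}
\Delta\log|\sigma|^2=|\beta|^2 .
\end{equation}
Let $\phi$ be the difference of the diagonal entries of $i\Phi$. On $\operatorname{Hom}(L^\perp,L)$ we have $D_1=\nabla_t-\phi$ and $D_1'=\nabla_t+\phi$. The off-diagonal entry of $i\Phi$ is $-\frac12\beta_1$, so $|\Phi^\circ|^2=\phi^2+|\beta_1|^2$. Finally $\phi_\av=\frac1{2\pi}\re\Lambda$, and we define a function $w$ by
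\begin{equation}\label{eq:w}
\phi=\tfrac1{2\pi}\re\Lambda+\partial_tw,\qquad w_\av=0 .
\end{equation}
Thus $w$ is the oscillatory part of the logarithm of the norm of a mini-holomorphic generator of $\operatorname{Hom}(E/L,L)$. By \eqref{eq:logsigma}, away from the circles through $S$,
\begin{equation}\label{eq:Deltaw}
\Delta w=|\beta|^2-|\beta|^2_\av .
\end{equation}

\subsection{The semi-flat metric}
Let $\B^\circ\subset\B$ be the set where the zeros of $\Theta$ are simple and different from the $m_i$. For $P\in\B^\circ$ put $C=C_P$ and consider the line bundle
\[
\Nc=(L\otimes\iota^*L^{-1})|_{t=0}=\Lc\otimes\iota^*\Lc^{-1}.
\]
It differs from $\Lc^2$ by a fixed twist. Give it the metric in which $\sigma\otimes\iota^*\sigma^{-1}$ has logarithmic norm
\[
\ell=\big(\log|\sigma|-\log|\iota^*\sigma|\big)_\av,
\]
where $\sigma$ is extended to $0\le t\le 2\pi$ by $D_1\sigma=0$.

At each point over $m_i$ or $\infty$, the function $\ell$ is a multiple of the logarithm of a local coordinate, up to a bounded error. By (b) and Lemma \ref{lem:end} these multiples depend only on the boundary conditions, and they are odd under $\iota$. So there is a unique \emph{flat} metric $\ell^\flat$ on $\Nc$, away from these points, such that $\ell-\ell^\flat$ is bounded and odd. It depends only on $(P,\Lc)$.

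The holonomy of $\ell^\flat$ around the marked points is constant on $\M$. Its derivative along a tangent vector is therefore a class in $H^1(C;\R)$, which we represent by a harmonic form $2\dot\vartheta$. The semi-flat metric \cite{Freed,GMN} is
\begin{equation}\label{eq:sf}
\gsf=\frac2\pi\int_\C\frac{|\dot P|^2}{|\Theta|}+4\pi\int_C|\dot\vartheta|^2 .
\end{equation}
The first term is the special K\"ahler metric on $\B^\circ$. The second gives each Jacobian a flat metric of volume $(16\pi^3)^{k-1}$.

The holonomy of $\ell^\flat$ is the class of $\Nc$ in the Jacobian, shifted by a fixed real combination of Abel--Jacobi images of the marked points. All of these vary holomorphically, and the Gauss--Manin derivative of a holomorphic section is complex linear. Hence, for a fixed choice of sign,
\begin{equation}\label{eq:Ilinear}
\dot\vartheta(I\alpha)=\pm\ast\dot\vartheta(\alpha).
\end{equation}

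\begin{definition}\label{def:sep}
Let $R\ge d\ge2$ and $\epsilon>0$. We call $P\in\B^\circ$ \emph{$(d,\epsilon,R)$--separated} if there are disjoint discs $B_{9d}(c_a)$, containing none of the $m_i$, with the following properties.
\begin{itemize}
\item[(i)] Outside the discs $B_d(c_a)$, the distance from $\Lambda$ to $2\pi i\Z$ is at least $\epsilon$.
\item[(ii)] Each $B_d(c_a)$ contains one or two zeros of $\Theta$. If it contains two, then $y_1/y_2$ has non-zero winding number along its boundary.
\item[(iii)] $|c_a|$, $|m_i|$ and $|q|^{\pm1}$ are at most $R$, and the zeros of $\Theta$ are at least $1/R$ apart.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:regimes}
There are three basic examples.
\begin{itemize}
\item[(A)] \emph{Widely separated monopoles.} Suppose that the discs $B_{9d}(z_j)$ about the roots of $P$ are disjoint and avoid the $m_i$, and that $|Q/P^2|\le\frac1{10}$ on each $\partial B_d(z_j)$. The maximum principle gives (i). By Rouch\'e's theorem, each of the equations $P=\pm2\sqrt Q$ has one root in $B_d(z_j)$, and the winding number in (ii) is $2$. Condition (iii) holds with $R$ a power of the size of the data.
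\item[(B)] \emph{The conformal case $n=2k$.} Let $\lambda\to\infty$, and suppose that $\lambda^{-k}P(\lambda z)$ stays in a compact set of polynomials $\tilde P$ for which $\tilde P^2-4qz^{2k}$ has simple zeros. Then $P$ is separated, with one zero in each disc and with $d$ and $R$ comparable to $\lambda$.
\item[(C)] \emph{The large radius limit.} Let $P$ range over a compact subset of $\B^\circ$ and dilate the plane by $\lambda\to\infty$. This replaces $P$ and $Q$ by $\lambda^kP(z/\lambda)$ and $\lambda^{2k}Q(z/\lambda)$. Again there is one zero in each disc, $d$ is comparable to $\lambda$, and $R$ is a power of $\lambda$.
\end{itemize}
\end{remark}

\section{A priori estimates}\label{sec:apriori}

The estimates of this section use only (a), (b) and the conclusion of Lemma \ref{lem:end}. The curve $C_P$ may be singular.

\subsection{The angle between the eigenlines}
For local generators $\sigma_j$ of $L_j$, put
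\[
\gamma=\frac{\langle\sigma_1,\sigma_2\rangle}{|\sigma_1||\sigma_2|},\qquad \kappa=-\log(1-|\gamma|^2)=\log\|\Pi\|^2,\qquad \mathsf e=|\beta|^2+\iota^*|\beta|^2 .
\]
The functions $\kappa$ and $\mathsf e$ descend to $X$. Since $e^{\kappa}=|\sigma_1|^2|\sigma_2|^2/|\sigma_1\wedge\sigma_2|^2$ and $\det E$ is an abelian monopole, \eqref{eq:logsigma} gives $\Delta\kappa=\mathsf e$ wherever $\Theta\ne0$.

\begin{lemma}\label{lem:mass}
$\int_X\mathsf e\le8\pi^2k$.
\end{lemma}

\begin{proof}
The function $\kappa+\log|\Theta|=\log\|M-y_2\|^2$ is locally bounded above and has Laplacian $\mathsf e\geq0$ off a polar set. Its average is therefore subharmonic on $\C$. At infinity it equals $2k\log|z|+O(1)$, so its Riesz measure has mass $4\pi k$.
\end{proof}

\begin{lemma}\label{lem:circle}
If $\operatorname{dist}(\Lambda(z),2\pi i\Z)\ge\epsilon$, then $\mathsf e_\av(z)\ge c(\epsilon)\min\{\kappa_\av(z),1\}$.
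\end{lemma}

\begin{proof}
Take $D_1\sigma_j=0$, and set $e_j=\sigma_j/|\sigma_j|$ and $\varphi_j=\partial_t\log|\sigma_j|$. Then $\nabla_te_j=(i\Phi-\varphi_j)e_j$, and the norm of this vector is half the value of $|\beta_1|$ on the $j$th sheet. Let $b$ be the sum of these two norms. Clearly $|\partial_t\gamma|\le b$. Since $i\Phi$ is Hermitian, also $|(\varphi_1-\varphi_2)\gamma|\le b$.

Now $\int(\varphi_1-\varphi_2)\,dt=\re\Lambda$ and $\gamma(t+2\pi)=e^{i\im\Lambda}\gamma(t)$. Hence both $|\re\Lambda|\min|\gamma|$ and $\operatorname{dist}(\im\Lambda,2\pi\Z)\min|\gamma|$ are at most $\int b\,dt$. It follows that $\max|\gamma|\le(1+2/\epsilon)\int b\,dt$. Squaring gives $\max(1-e^{-\kappa})\le C\mathsf e_\av$.
\end{proof}

\begin{prop}\label{prop:abelian}
There exist $r_0,c,C>0$, depending only on $k$ and $\epsilon$, with the following significance. If $r\ge r_0$ and $\operatorname{dist}(\Lambda,2\pi i\Z)\ge\epsilon$ on $B_r(z_0)$, then
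\[
\sup_{B_{r/8}(z_0)\times\Sph^1}\kappa+\int_{B_{r/8}(z_0)\times\Sph^1}\mathsf e\le Ce^{-cr}.
\]
The disc is allowed to contain some of the $m_i$.
\end{prop}

\begin{proof}
The function $\kappa$ is bounded near any singularity over the disc, so it is subharmonic there too. By Lemma \ref{lem:mass}, $\kappa_\av\ge0$ has Riesz measure of bounded mass. On $B_{3r/4}$ write $\kappa_\av=H-\mathsf G$, where $H\geq0$ is harmonic and $\mathsf G\geq0$ is the Green potential of this measure. The mean value of $\mathsf G$ on $B_{r/2}$ is bounded independently of $r$.

By Lemmas \ref{lem:mass} and \ref{lem:circle}, the set $\{\kappa_\av\ge1\}$ has bounded area. So if $r_0$ is large, $B_{r/2}$ contains a point where both $\kappa_\av$ and $\mathsf G$ are bounded. Harnack's inequality then gives $\kappa_\av\le H\le C$ on $B_{r/2}$.

With this bound, Lemma \ref{lem:circle} becomes $\Delta\kappa_\av\ge c\,\kappa_\av$. Comparison with a modified Bessel function gives $\kappa_\av\le Ce^{-cr}$ on $B_{r/4}$. The mean value inequality bounds $\kappa$, and testing $\Delta\kappa=\mathsf e$ against a cut-off function bounds the integral.
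\end{proof}

\subsection{The Higgs field}

\begin{prop}\label{prop:Higgs}
Suppose that $|q|^{-1}$ and the coefficients of $P$ and $Q$ are bounded by a fixed power of $R\ge2$.
\begin{itemize}
\item[(i)] $\|w\|_{L^2}\le C$. If $r\ge4$ and $B_r(z_0)$ contains no $m_i$, then
\[
\|w\|_{L^2(B_1(z_0)\times\Sph^1)}\le C\Big(e^{-r/2}+\int_{B_r(z_0)\times\Sph^1}\mathsf e\Big).
\]
\item[(ii)] $|\Phi^\circ|\le C\log(R+|z|)+\sum_i\frac1{2\rho_i}$, where $\rho_i$ is the distance from $p_i$.
\item[(iii)] If $|\Phi^\circ|\le\lambda$ on a ball of radius $1/\lambda\leq1$, then $|\nabla^mF^\circ_A|\le C_m\lambda^{m+2}$ at its centre.
\end{itemize}
\end{prop}

\begin{proof}
Near the circle through $p_i$, a transported generator $\sigma$ of $L$ satisfies $\log|z-m_i|-C\le\log|\sigma|\le C$. So the subharmonic function $\log|\sigma|$ charges this circle with density at most a universal constant. The same holds for $\det E$. By \eqref{eq:Deltaw} and Lemma \ref{lem:mass}, $\Delta w$ is a signed measure of bounded total variation. Let $\mu$ be the push-forward of $|\Delta w|$ to $\C$.

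For $m\ne0$, let $w_m(z)$ be the sum over the two sheets of the moduli of the $m$th Fourier coefficients of $w$. It is bounded at infinity, and Kato's inequality gives $\Delta w_m\ge m^2w_m-\mu$. Hence $w_m\le C\,K_0(|m||z|)*\mu$, where $K_0$ is the Bessel function. Since $\|K_0(|m||z|)\|_{L^2}=C/|m|$ and $K_0$ decays exponentially, summing the squares proves (i).

Consider a unit ball whose projection has distance at least $2$ from the zeros of $Q\Theta$. On it $|\re\Lambda|\le C\log(R+|z|)$. The $L^1$--norm of $\nabla w$ is bounded, by (i) and the bound on $\Delta w$, and that of $\beta_1$ is bounded by Lemma \ref{lem:mass}. So the $L^1$--norm of $|\Phi^\circ|\le|\phi|+|\beta_1|$ is at most $C\log(R+|z|)$. As $|\Phi^\circ|$ is subharmonic, (ii) follows at the centre of the ball. The remaining points lie over discs of bounded radius on whose boundaries (ii) is now known. There we apply the maximum principle to $|\Phi^\circ|+\sum G_{p_i}$, which is bounded near $S$ and subharmonic.

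For (iii), the identity $\Delta|\Phi^\circ|^2=2|\nabla_A\Phi^\circ|^2$ bounds the energy in a ball of radius $\delta/\lambda$ by $C\delta\lambda$. The corresponding instanton on $X\times\R$ therefore has energy at most $C\delta^2$ in a ball of the same radius. For small $\delta$, Uhlenbeck's $\epsilon$--regularity theorem applies.
\end{proof}

\begin{cor}\label{cor:decay}
A solution satisfying (a), (b) and the conclusion of Lemma \ref{lem:end} satisfies (c) with $\tau=1$. The constants are uniform when $P$ ranges over a bounded set.
\end{cor}

\begin{proof}
Outside a disc that depends only on the bound for $P$, Proposition \ref{prop:abelian} applies to $B_{|z|/2}(z)$. By Proposition \ref{prop:Higgs} and interpolation, $\gamma$, $\beta$, $w$ and their derivatives decay exponentially. Up to such terms the monopole is the direct sum $L_1\oplus L_1^\perp$, and
\[
\log\frac{|\sigma_1|}{|\sigma_1^0|}=\frac t{2\pi}\log\Big|\frac{y_1}{z^k}\Big|+f(z),
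\]
where $f$ is bounded and $\Delta f$ decays exponentially.

Subtract from the Newtonian potential of $\Delta f$ its logarithmic and dipole terms. The result is uniformly $O(|z|^{-2})$, with the corresponding bounds on derivatives. It differs from $f$ by the real part of a bounded holomorphic function, which we absorb into $\sigma_1$. Since $\log(y_1/z^k)$ is also uniformly $O(z^{-2})$, the monopole induced on $L_1$ differs from $L_1^0$ as claimed. The monopole on $L_1^\perp$ is then determined by $\det E$.
\end{proof}

\section{The integrable system}\label{sec:system}

In this section the boundary conditions are fixed, and constants may depend on them.

\begin{prop}\label{prop:proper}
The map $\varpi$ is holomorphic and proper, and $g$ is complete.
\end{prop}

\begin{proof}
Holomorphicity follows from \eqref{eq:dotLambda}. Take a sequence of monopoles with $P$ bounded. By Proposition \ref{prop:Higgs}, a subsequence converges smoothly on $X\setminus S$ modulo gauge. By Corollary \ref{cor:decay}, the convergence holds at infinity in every weighted norm of rate $\tau<1$.

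It remains to exclude bubbling at a point $p_i$. Put $\Psi=2\rho\,\Phi$. The energy of the lift to $B^4$ is a multiple of $\int\rho^{-1}|\nabla_A\Psi|^2$, and the harmonicity of $\Phi$ gives
\[
\Delta\big(|\Psi|^2/2\rho\big)=\rho^{-1}|\nabla_A\Psi|^2 .
\]
For a lift that is smooth with weights $(\mu_1,\mu_2)$, the energy is therefore a boundary term plus a fixed positive multiple of $\mu_1^2+\mu_2^2$. Thus the energies of our sequence are bounded, and the limit extends over the origin of $B^4$ by the removable singularity theorem. Its weights are integers with sum $1$, so $\mu_1^2+\mu_2^2\ge1$. Hence no energy is lost in the limit, and the lifts converge smoothly. This proves properness.

For completeness, put $R=1+\max_l|u_l|^{1/l}$. For a large constant $C$, Proposition \ref{prop:abelian} bounds $\Pi$ on the annulus $CR\le|z|\le2CR$. By \eqref{eq:dotLambda}, the $L^2$--norm of $\dot P/\sqrt\Theta$ on this annulus is at most $C'\|\alpha\|_{L^2}$. So $|du_l|\le C'R^{l-1}$. Therefore $R$ is bounded on bounded sets, and these are relatively compact by properness.
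\end{proof}

Let $b\,d\bar z$ be an $\iota$--odd $(0,1)$--form on $C_P$, supported away from $\infty$ and from the zeros of $Q\Theta$. Every class in $H^1(C_P,\Oc)$ has such a representative. The variation $(0,b\hP)$ is single-valued and closed. Denote its harmonic projection by $v_b$. By \eqref{eq:dotLambda},
\begin{equation}\label{eq:pairing}
\langle\alpha,Jv_b\rangle_{L^2}=-\int_\C b\,\dot\Lambda(\alpha)\qquad\text{for every tangent vector }\alpha .
\end{equation}
In particular $v_b$ depends only on the class of $b\,d\bar z$.

The variation $(0,b\hP)$ does not change $M$, and it differs from $v_b$ by a bounded infinitesimal complex gauge transformation. Integrating the latter shows that the time one flow of $v_b$ fixes $P$ and twists $\Lc$ by the class of $\frac14b\,d\bar z$. The flow exists by Proposition \ref{prop:proper}.

\begin{prop}\label{prop:fibres}
$\M$ is non-empty and connected. Over $\B^\circ$ the map $\varpi$ is a submersion, and $\Lc$ identifies each fibre with the Jacobian of line bundles of the given degree.
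\end{prop}

\begin{proof}
\emph{Injectivity.} Suppose that two monopoles have the same $(P,\Lc)$. Transporting an isomorphism from the plane $t=0$ gives a mini-holomorphic isomorphism $\mathsf g$ between them. Here we use that the $m_i$ are distinct, so that the modification at $p_i$ is determined by $M$. The map $\mathsf g$ is bounded at infinity by Lemma \ref{lem:end}, and near $S$ by Hartogs' theorem. By \eqref{eq:subharm}, $|\mathsf g|^2$ is a bounded subharmonic function on $X$, hence constant. So $\mathsf g$ is parallel and the monopoles are isomorphic.

\emph{Existence.} Fix $P\in\B^\circ$ and let $M$ be the companion matrix of \eqref{eq:curve}. Cut $X$ along $t=0$, modify the trivial bundle at each $p_i$ as dictated by $M$, and reglue by $M$. This defines commuting operators $D_1,D_2$ on a bundle $E\to X\setminus S$. Its determinant has monodromy $Q$, and we identify it with the line bundle in (a).

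Choose a metric $h_0$ on $E$ with the determinant prescribed in (a). Near $p_i$, take it conformal to the standard Dirac metric. Near infinity, take $L_1\perp L_2$ and $|\sigma_1|=|\sigma_1^0|\,|y_1/z^k|^{t/2\pi}$. Then \eqref{eq:DD} holds outside a compact subset of $X\setminus S$.

Regard $E$ as a circle-equivariant holomorphic bundle on $(X\setminus S)\times\Sph^1$. It has no equivariant subsheaf of rank one, because $C_P$ is irreducible. So it is analytically stable. Mochizuki's theorem \cite[Theorem 1.2]{Mo1} states that an analytically stable equivariant bundle has an invariant Hermitian--Einstein metric $h$ such that $\det h=\det h_0$, the metrics $h$ and $h_0$ are mutually bounded, and $\bar\partial(h_0^{-1}h)\in L^2$. His assumption on the base holds for $\R^2\times T^2$. It is unaffected by removing $S\times\Sph^1$, since bounded subsolutions extend across this set.

On $B^4$ the metric $h$ is a bounded weak solution, hence smooth \cite[Proposition 1]{BS}. This gives (b), and Corollary \ref{cor:decay} gives (c).

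\emph{The fibres.} The curve $C_P$ has only double points. So a torsion-free sheaf of rank one on it is a line bundle on one of finitely many partial normalisations. By injectivity, every fibre of $\varpi$ is a finite union of orbits of the flows of the $v_b$, and has complex dimension at most $k-1$. Each component of $\M$ has complex dimension $2(k-1)$, so by properness it maps onto $\B$.

For $P\in\B^\circ$ the fibre is a single orbit, namely the whole Jacobian. Hence $\M$ is connected. The $v_b$ span a space of dimension $k-1$, so \eqref{eq:pairing} shows that $d\varpi$ is surjective along this fibre.
\end{proof}

\section{Comparison with the semi-flat metric}\label{sec:comparison}

Fix a monopole whose polynomial $P$ is $(d,\epsilon,R)$--separated, with $d\ge C\log R$, and put $C=C_P$. We call a quantity \emph{tame} if it is bounded by $C'R^{C'}$, and \emph{negligible} if it is bounded by $C'R^{C'}e^{-cd}$. The constants depend only on $k$ and $\epsilon$. For fields, we require such bounds on the finitely many derivatives that occur. By the hypothesis on $d$, a negligible quantity is $O(e^{-cd})$ after decreasing $c$.

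\subsection{Caps}
We single out three kinds of disjoint regions in the Riemann sphere, called \emph{caps}. Each has a \emph{collar} made of two adjacent annuli.
\begin{itemize}
\item[(i)] The discs $B_{4d}(c_a)$, with the collar divided by the radii $2d$, $3d$, $4d$.
\item[(ii)] Discs of radius between $3$ and a constant depending only on $k$, which cover the $m_i$ and whose boundaries are at distance at least $3$ from them. The collar consists of the two outermost annuli of width $1$.
\item[(iii)] The region $|z|\ge8R$, with the collar divided by the radii $8R$, $9R$, $10R$.
\end{itemize}
Let $U$ be the union of the collars and of the complement of the caps. Let $\chi$ and $\chi'$ be cut-off functions supported in the caps and equal to $1$ off $U$. We take $d\chi$ supported in the annuli adjacent to the boundaries of the caps, and $d\chi'$ in the other annuli. Thus $\chi=1$ on the support of $\chi'$. We use the same letters for the preimages of these objects in $X$, $C$ and $C\times\Sph^1$.

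The preimage of a cap in $C$ is a disc, a pair of discs, or an annulus. In the last case $d\Lambda$ has a non-zero period on it, by Definition \ref{def:sep}(ii). Consequently every odd harmonic function on a cap in $C$ has the form
\begin{equation}\label{eq:capharm}
\re f+c\,\re\Lambda ,
\end{equation}
where $f$ is odd and holomorphic, and $c=0$ unless the cap is an annulus. For such $f$ the quotient $f/\sqrt\Theta$ is regular at the branch points. So $f\hP=f\,(M-P/2)/\sqrt\Theta$ is a bounded mini-holomorphic endomorphism over the whole cap.

The coefficients of $P$ are tame and the branch points are $1/R$ apart. Hence the Gram matrix of the holomorphic forms $z^j\,dz/\sqrt\Theta$, $0\le j\le k-2$, is tame. So are its inverse and its derivatives in $P$. The primitives that appear below are obtained by integrating these forms and $d\Lambda$ along paths of tame length, and are tame on $U$.

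\begin{lemma}\label{lem:negligible}
\begin{itemize}
\item[(i)] On $U$, the fields $\Phi^\circ$, $F_A^\circ$ and $\Pi$ are tame, and $\Pi-\Pi^*$ and $\beta$ are negligible. On the collars of type (i), $w$ is negligible.
\item[(ii)] Along a unit tangent vector, the variations of $\Pi$, $\beta$ and $w$ are tame on $U$.
\item[(iii)] If $\xi$ is a bounded trace-free endomorphism of finite energy, then $\|\xi\|_{L^2(U)}$ is at most a tame multiple of $\|D\xi\|_{L^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Work in $|z|\le11R$, at distance at least $\frac12$ from the $m_i$. There Proposition \ref{prop:Higgs} bounds $\Phi^\circ$ by $C'\log R$ and makes the curvature tame. So transport by $D_1$ around the circle is tame. Elliptic estimates then show that $M$ and all unit tangent vectors are tame, with their derivatives. The same holds for $\Pi$ and its variation at distance at least $1/(4R)$ from the branch points. This proves (ii) and the first claim in (i). The rest of (i) follows from Propositions \ref{prop:abelian} and \ref{prop:Higgs}(i) by interpolation.

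For (iii), normalise $\|D\xi\|_{L^2}=1$, and consider the region $\frac1{4R}\le|z-z_*|\le\frac1{2R}$ about a branch point $z_*$. Integrating $D_1\xi$ around the circles gives a tame $L^2$--bound for $M\xi M^{-1}-\xi$. Since $|y_1-y_2|^{-1}$ is tame there, this bounds $[\Pi,\xi]$.

The diagonal part of $\xi$ is measured by $\tr(\xi\hP)$, an odd function on a connected double cover. Its gradient is $\tr(\hP\nabla\xi)+\tr(\xi\nabla\Pi)$. This is tame in $L^2$, because $\nabla\Pi$ is off-diagonal with respect to $\Pi$. The Poincar\'e inequality for odd functions now bounds $\xi$ on this region. Finally, Kato's inequality and the Poincar\'e inequality for $|\xi|$ on $B_{10R}(0)\times\Sph^1$ extend the bound to $U$.
\end{proof}

\subsection{Vertical vectors}
From now on $b\,d\bar z$ denotes an \emph{antiholomorphic} form on $C$, and $\|b\|^2=2\pi\int_\C|b|^2$. The vector $v_b$ is defined using any compactly supported representative of its class. Its flow twists $\Nc$ by $\frac12b\,d\bar z$, so
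\begin{equation}\label{eq:vertical}
2\dot\vartheta(v_b)=\pm\im(b\,d\bar z),\qquad \gsf(v_b,v_b)=\|b\|^2 .
\end{equation}

\begin{prop}\label{prop:vertical}
If $\|b\|=1$, then $\|v_b\|^2_{L^2}-1$ is negligible, and $v_b-(0,b\hP)$ is negligible in $L^2(U)$.
\end{prop}

\begin{proof}
On each cap in $C$ we can write $b=2\partial_{\bar z}H$, where $H=\bar f+c\re\Lambda$. Here $f$ is odd and holomorphic, and $c\in\C$ is chosen to match the period of $b\,d\bar z$ when the cap is an annulus. Over the corresponding cap in $X$, put
\[
\xi=(f\hP)^*+2\pi c\,i\Phi^\circ .
\]
This section is \emph{exactly} harmonic. Indeed, the first term is killed by $D_1'$ and $D_2'$, and the second is a multiple of the Higgs field. It is bounded, since $c=0$ on the caps of types (ii) and (iii). By \eqref{eq:w} and Lemma \ref{lem:negligible}(i), $\xi-H\hP$ is negligible on the collar.

The form $\tilde b\,d\bar z$, where $\tilde b=b-2\partial_{\bar z}(\chi H)$, is supported in $U$ and cohomologous to $b\,d\bar z$. Define
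\[
\alpha=(0,\tilde b\hP)+D(\chi\xi).
\]
Off $U$ we have $\alpha=D\xi$, which is coclosed. On $U$ we have
\[
\alpha=(0,b\hP)+D\big(\chi(\xi-H\hP)\big),
\]
and the last term is negligible. Moreover $\partial_zb=0$, and $D_2'\hP=\big(D_2(\Pi^*-\Pi)\big)^*$ is negligible. So $D_1'\alpha_1+D_2'\alpha_2$ is negligible and supported in $U$.

Now $\alpha-v_b=D\xi'$, with $\xi'$ bounded and of finite energy. Since $v_b$ is coclosed,
\[
\|D\xi'\|^2_{L^2}=\langle\alpha,D\xi'\rangle=-\langle D_1'\alpha_1+D_2'\alpha_2,\xi'\rangle .
\]
By Lemma \ref{lem:negligible}(iii), $\|\alpha-v_b\|_{L^2}$ is negligible. This proves the second claim.

It remains to compute $\|\alpha\|_{L^2}$. On $U$ we have $|\alpha|^2=|b|^2$ up to a negligible error. Let $Z$ be a component of the complement of $U$, with outward normal $\mathbf n\in\C$. Since $\xi$ and $H$ are harmonic,
\[
\int_{Z\times\Sph^1}|D\xi|^2=\int_{\partial Z\times\Sph^1}\overline{\mathbf n}\,\langle D_2\xi,\xi\rangle,\qquad \int_{Z\times\Sph^1}|b|^2=\int_{\partial Z\times\Sph^1}\overline{\mathbf n}\,b\overline H .
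\]
The right-hand sides agree up to a negligible error.
\end{proof}

\subsection{Two conservation laws}
The curvature of the metric $\ell$ on $\Nc$ is large near the branch points. The next lemma shows that harmonic functions do not detect it.

\begin{lemma}\label{lem:conservation}
On a cap in $C\times\Sph^1$, let $f$ be odd and holomorphic, and let $\nu$ be the off-diagonal entry of $f\hP$ with respect to $L\oplus L^\perp$. Then
\begin{equation}\label{eq:law1}
\int\chi' f\,|\beta|^2=-2\int\partial_{\bar z}\chi'\,\langle\nu,\beta_2\rangle .
\end{equation}
On a cap of type (i),
\begin{equation}\label{eq:law2}
\frac1{2\pi}\int\chi'\re\Lambda\,|\beta|^2=2\re\int\partial_{\bar z}\chi'\,\langle\beta_1,\beta_2\rangle+\int\partial_tw\;\nabla\chi'\cdot\nabla w .
\end{equation}
\end{lemma}

\begin{proof}
The off-diagonal entry of the equation $D_j(f\hP)=0$ is $D_j\nu=f\beta_j$. Pair it with $\chi'\beta_j$, sum over $j$ and integrate by parts. The second equation in \eqref{eq:beta} then gives \eqref{eq:law1}.

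Next, pair the first equation in \eqref{eq:beta} with $\chi'\beta_2$ and take real parts. Since $D_1=\nabla_t-\phi$, the left-hand side gives $-\int\chi'\phi|\beta_2|^2$. On the right, integrate by parts and use $D_2'\beta_2=-(\nabla_t+\phi)\beta_1$. This gives
\[
-2\re\int\partial_{\bar z}\chi'\langle\beta_1,\beta_2\rangle+\int\chi'\phi|\beta_1|^2 .
\]
Therefore
\[
\int\chi'\phi\,|\beta|^2=2\re\int\partial_{\bar z}\chi'\langle\beta_1,\beta_2\rangle .
\]
Substitute \eqref{eq:w} for $\phi$. Since $\partial_tw$ has average zero, \eqref{eq:Deltaw} gives
\[
\int\chi'\,\partial_tw\,|\beta|^2=\int\chi'\,\partial_tw\,\Delta w=-\int\partial_tw\;\nabla\chi'\cdot\nabla w .
\]
This proves \eqref{eq:law2}. No boundary terms arise at the branch points, because $\nu$, $\beta_1$ and $w$ are smooth on $C\times\Sph^1$ there.
\end{proof}

\subsection{Horizontal vectors}

\begin{prop}\label{prop:horizontal}
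If $\|b\|=1$, then $\dot\vartheta(Jv_b)$ is negligible in $L^2(C)$.
\end{prop}

\begin{proof}
Let $\mathcal W$ be the space of real harmonic $1$--forms on $C$ that are exact on the caps. It is the annihilator of the core circles of the annular caps. These circles are disjoint, so $\mathcal W$ is coisotropic, that is, $\mathcal W^\perp\subset\ast\mathcal W$. The space of vectors $Jv_b$ is $I$--invariant. By \eqref{eq:Ilinear} it therefore suffices to show that $\int_C\dot\vartheta\wedge\eta$ is negligible for every unit $\eta\in\mathcal W$.

Write $\eta=dK$ on the caps, with $K$ odd, and put $\tilde\eta=\eta-d(\chi K)$. This is a closed odd form supported in $U$. Take a path of monopoles, with parameter $s$ and velocity $\alpha=Jv_b$. Use the coordinate $z$ to identify the parts of the curves $C_s$ that lie over $U$, so that $\tilde\eta$ is a closed form on every $C_s$. Choose generators $\sigma$ of $L$ over $U$, depending smoothly on $s$. The connection form of $\ell^\flat$ is $\pm\ast d\ell^\flat$, so
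\begin{equation}\label{eq:split}
\pm2\int_C\dot\vartheta\wedge\eta=\frac d{ds}\int\ast d\ell\wedge\tilde\eta-\frac d{ds}\int\ast d(\ell-\ell^\flat)\wedge\tilde\eta .
\end{equation}

\emph{The first term.} Write $\dot\sigma=\zeta\sigma+\dot\Pi\sigma$. Differentiating $D_2\sigma=0$ and applying $\Pi$ gives $2\partial_{\bar z}\zeta=-\tr(\Pi\alpha_2)$. The vector $\dot\Pi\sigma$ lies in the other eigenline. So by Lemma \ref{lem:negligible}, the variation of $\log|\sigma|$ is $\re\zeta$ up to a negligible error.

Put $\zeta'=(\zeta-\iota^*\zeta)_\av$. Then $\dot\ell=\re\zeta'$ up to a negligible error, and $\ast d\re\zeta'=d\im\zeta'+O(|\partial_{\bar z}\zeta'|)$. The exact term pairs to zero with $\tilde\eta$. The remaining term is controlled by $\|\alpha_2\|_{L^2(U)}$. This is negligible by Proposition \ref{prop:vertical}, since $\alpha_2$ is minus the adjoint of the first component of $v_b$.

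\emph{The second term.} Write $\tilde\eta=\eta_s-dK_s$ on $C_s$, where $\eta_s$ is harmonic and $K_s$ is odd. The function $K_s$ is harmonic where $\chi=1$. Both $K_s$ and its $s$--derivative are tame on $U$. Since $\eta_s$ is coclosed and $K_s$ is odd, \eqref{eq:logsigma} gives
\begin{equation}\label{eq:error}
\int_{C_s}\ast d(\ell-\ell^\flat)\wedge\tilde\eta=\pm\int_{C_s}K_s\,\Delta\ell=\pm\int_{C_s}K_s\,|\beta|^2_\av .
\end{equation}
Split $K_s=\chi'K_s+(1-\chi')K_s$. The second piece is supported in $U$. In the first, decompose $K_s$ as in \eqref{eq:capharm} and apply Lemma \ref{lem:conservation} to the monopole with parameter $s$.

In this way \eqref{eq:error} becomes, exactly and for every $s$, an integral over $U$. Its integrand is a quadratic form in $\beta$, in $\nu$ and, on the collars of type (i), in $\nabla w$. The coefficients and their $s$--derivatives are tame. At $s=0$ these fields are negligible and their $s$--derivatives are tame, by Lemma \ref{lem:negligible}. Hence the $s$--derivative of \eqref{eq:error} is negligible.
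\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sf}]
The vectors $v_b$ are vertical, so by \eqref{eq:pairing} they are orthogonal to the vectors $Jv_{b'}$. Counting dimensions, every tangent vector has the form $\alpha=v_b+Jv_{b'}$. Normalise $\|b\|^2+\|b'\|^2=1$. By Proposition \ref{prop:vertical}, $g(\alpha,\alpha)=1$ up to a negligible error.

For any antiholomorphic $b''d\bar z$, equation \eqref{eq:pairing} gives
\[
-\int_\C b''\,\dot\Lambda(\alpha)=\langle Jv_{b'},Jv_{b''}\rangle=\langle v_{b''},v_{b'}\rangle .
\]
Polarising Proposition \ref{prop:vertical}, we find that $\dot\Lambda(\alpha)+2\pi\overline{b'}$ is negligible in $L^2(\C)$. So the first term of \eqref{eq:sf}, which equals $\frac1{2\pi}\int|\dot\Lambda|^2$, is $\|b'\|^2$ up to a negligible error. By \eqref{eq:vertical} and Proposition \ref{prop:horizontal}, the second term is $\|b\|^2$ up to a negligible error.
\end{proof}

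\section{Large scale geometry}\label{sec:large}

\subsection{The formula of Cherkis and Kapustin}

\begin{proof}[Proof of Theorem \ref{thm:CK}]
On the circles of radius $d/20$ about the roots of $P$ we have $|Q/P^2|\le C\varepsilon$. By Remark \ref{rem:regimes}(A), $P$ is separated at scale $d/20$, with $R$ a power of $d$. So Theorem \ref{thm:sf} applies, and it remains to expand $\gsf$. This is the familiar weak coupling expansion; compare \cite{DKP}.

Let $A_j$ be the lift of the $j$th circle to the sheet $y=y_1$, and put
\[
a_j=\frac1{2\pi i}\oint_{A_j}z\,d\log y_1,\qquad\text{so that}\qquad \dot a_j=-\frac1{4\pi i}\oint_{A_j}\dot\Lambda\,dz .
\]
The classes $A_j$ add up to zero and span a Lagrangian sublattice of $H_1(C;\Z)$. Complete it to a symplectic basis, and let $\tau$ be the period matrix, regarded as a form on $\mathfrak t$. Let $d\mathbf t$ and $d\psi$ be the $A$-- and $B$--periods of $\dot\vartheta$. The Riemann bilinear relations turn \eqref{eq:sf} into
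\[
\gsf=4\pi\big\{\im\tau\,(d\mathbf a,d\overline{\mathbf a})+(\im\tau)^{-1}(d\psi-\tau d\mathbf t,\,d\psi-\overline\tau d\mathbf t)\big\}.
\]

Rescale $z$ by $d$ and normalise $P$ to be monic. The curve becomes
\[
y^2-y\prod(z-z_j)+q'\prod(z-m_i)=0,\qquad |q'|\asymp\varepsilon .
\]
The rescaled points range over a compact set of configurations in which the $z_j$ are distinct from each other and from the $m_i$. The functions $a_j$ are holomorphic in $q'$ and equal $z_j$ at $q'=0$. Hence $d\mathbf a=(1+O(\varepsilon))\,d\mathbf z$.

As $q'\to0$, the curve degenerates to two spheres meeting at $z_1,\dots,z_k$. Near the $j$th node its equation is $y_1y_2=Q$, with $y_1\approx P'(z_j)(z-z_j)$ on the first sphere. So the plumbing parameter in the coordinates $z-z_j$ is $Q(z_j)/P'(z_j)^2$ to leading order. The degeneration formula for period matrices \cite[Chapter III]{Fay} gives
\[
\tau(\xi,\xi)=\frac1{2\pi i}\Big(\sum_j\xi_j^2\log\frac{Q(z_j)}{P'(z_j)^2}+\sum_{j\ne l}\xi_j\xi_l\log(z_j-z_l)^2\Big)+o(1),
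\]
where each sphere contributes half of the second sum. This holds up to a constant real form, which we absorb into $\psi$. The error is single-valued and holomorphic in $q'$, hence $O(\varepsilon)$.

The leading term is invariant under the rescaling and equals \eqref{eq:tauCK}. Finally,
\begin{equation}\label{eq:Vleading}
V(\xi,\xi)=\Big(\frac1{2\pi}\log\frac1\varepsilon+O(1)\Big)\sum\xi_j^2
\end{equation}
is uniformly positive. Therefore $|\gsf-\gck|_{\gck}=O(\varepsilon)$.
\end{proof}

\subsection{The asymptotic cone}
Put $N=k-1$. For $\lambda\ge2$ define
\[
\varpi_\lambda\colon\M\to\C^N,\qquad \varpi_\lambda=(\lambda^{-2}u_2,\dots,\lambda^{-k}u_k).
\]
We introduce a metric $g_\infty$ on the complement $\Omega^\circ$ of a hypersurface in $\C^N$, and a scale $s(\lambda)$. For $u\in\C^N$ let $P_u$ be the limit of $\lambda^{-k}P(\lambda z)$ as $\lambda\to\infty$ with $\varpi_\lambda=u$.
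\begin{itemize}
\item[(i)] If $n<2k$, let $\Omega^\circ$ be the set where the roots $z_j$ of $P_u$ are distinct and non-zero. Put $g_\infty=2(2k-n)\sum|dz_j|^2$ and $s=\lambda\sqrt{\log\lambda}$.
\item[(ii)] If $n=2k$, let $\Omega^\circ$ be the set where $P_u^2-4qz^{2k}$ has simple zeros. Put $s=\lambda$ and
\begin{equation}\label{eq:conformal}
g_\infty=\frac2\pi\int_\C\frac{|\dot P_u|^2}{|P_u^2-4qz^{2k}|}.
\end{equation}
\end{itemize}
In both cases dilations of the $z$--plane act by homotheties of $g_\infty$. On bounded subsets of $\C^N$ the metric $g_\infty$ dominates a multiple of $|du|^2$. By homogeneity, $g_\infty$--bounded sets are bounded in $\C^N$.

Let $g_\lambda=s^{-2}g$ and $\mathfrak m_\lambda=s^{-2N}\vol_g$. Theorem \ref{thm:CK} and \eqref{eq:Vleading} in case (i), and Theorem \ref{thm:sf} and Remark \ref{rem:regimes}(B) in case (ii), give the following as $\lambda\to\infty$.

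\begin{itemize}
\item[$(\ast)$] Over each compact subset of $\Omega^\circ$, the metric $g_\lambda$ is $(1+o(1))$--equivalent to one for which $\varpi_\lambda$ is a Riemannian submersion onto $g_\infty$. The fibres have diameter $o(1)$, and $(\varpi_\lambda)_*\mathfrak m_\lambda\to(16\pi^3)^N\vol_{g_\infty}$.
\end{itemize}

We have no estimate of the metric over the discriminant. Ricci-flatness makes one unnecessary, by an argument of a kind used for collapsing Calabi--Yau manifolds in \cite{GTZ}.

\begin{lemma}\label{lem:cutoff}
Let $\mathcal K\subset\Omega^\circ$ be compact, let $\Omega\subset\C^N$ be bounded and let $\delta>0$. There is a function $\chi\colon\C^N\to[0,1]$, equal to $1$ on $\mathcal K$ and vanishing near $\C^N\setminus\Omega^\circ$, such that $\int_\Omega|d\chi|_{g_\infty}\,d\vol_{g_\infty}<\delta$.
\end{lemma}

\begin{proof}
In case (i), the complement of $\Omega^\circ$ is the image of a union of complex hyperplanes in a flat space, and the claim is clear.

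In case (ii), $g_\infty$ has a K\"ahler potential proportional to
\[
\lim_{r\to\infty}\int_{|z|\le r}\big((\re\Lambda)^2-(\log|q|)^2\big).
\]
Indeed, $\Lambda$ is holomorphic in $u$ off the branch locus, and $(\re\Lambda)^2$ is continuous across it. The limit exists because the integrand is $\re(cu_2z^{-2})+O(|z|^{-3})$. It is locally bounded on $\C^N$ because $|\re\Lambda|\le C(1+\log^+|z|^{-1})$. So $g_\infty$ extends to a positive current with locally bounded potential. It therefore has locally finite volume, and hypersurfaces have zero capacity for it \cite{BT}. A logarithmic cut-off in the defining equation of the hypersurface makes $\int_\Omega|d\chi|^2$ arbitrarily small. The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:geodesics}
Let $\mathcal K\subset\Omega^\circ$ be a closed ball and let $T,\delta>0$. There is a compact set $\mathcal K'\subset\Omega^\circ$ containing $\mathcal K$ such that the following holds for large $\lambda$. Let $Y_1=\varpi_\lambda^{-1}(\mathcal K)$, and let $Y_2\subset\M$ be measurable and within $g_\lambda$--distance $T$ of every point of $Y_1$. If every minimal geodesic from $Y_1$ to $Y_2$ leaves $\varpi_\lambda^{-1}(\mathcal K')$, then $\mathfrak m_\lambda(Y_2)\le\delta$.
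\end{lemma}

\begin{proof}
Choose a bounded open set $\Omega$ containing the closure of the $2T$--neighbourhood of $\mathcal K$ for $g_\infty$. Take $\chi$ from Lemma \ref{lem:cutoff}, with a parameter $\delta'$, and put $\mathcal K'=\overline\Omega\cap\operatorname{supp}\chi$. Let $f=|d(\chi\circ\varpi_\lambda)|_{g_\lambda}$ over $\mathcal K'$, and $f=0$ elsewhere. By $(\ast)$, $\int f\,d\mathfrak m_\lambda\le C\delta'$ for large $\lambda$.

Consider a geodesic of length at most $T$ that starts in $Y_1$. By $(\ast)$ it cannot reach $\partial\Omega$ while it remains over $\mathcal K'$. So it can leave $\varpi_\lambda^{-1}(\mathcal K')$ only after $\chi$ has dropped from $1$ to $0$, and then the integral of $f$ along it is at least $1$.

The manifold $\M$ is complete, connected and Ricci-flat. The segment inequality of Cheeger and Colding \cite[Theorem 2.11]{CC} therefore gives
\[
\mathfrak m_\lambda(Y_1)\,\mathfrak m_\lambda(Y_2)\le CT\big(\mathfrak m_\lambda(Y_1)+\mathfrak m_\lambda(Y_2)\big)\,\delta' .
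\]
Since $\mathfrak m_\lambda(Y_1)$ has a positive limit, it suffices to take $\delta'$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Let $d_\infty$ be the length metric of $(\Omega^\circ,g_\infty)$. We check three things.

\emph{Distances.} Take points of $\M$ over $u,u'\in\Omega^\circ$. Lifting paths and using $(\ast)$ shows that their $g_\lambda$--distance is at most $d_\infty(u,u')+o(1)$. For the opposite inequality, apply Lemma \ref{lem:geodesics} to the preimages of small balls about $u$ and $u'$, with $\delta$ less than the limiting measure of the second. Some minimal geodesic between these preimages stays over $\mathcal K'$. By $(\ast)$ its length is at least $d_\infty(u,u')$, up to the radii of the balls and an error $o(1)$. So distances converge, uniformly on compact subsets of $\Omega^\circ$.

\emph{The base point.} Fix $u\in\Omega^\circ$ and lift the ray $\lambda\mapsto(\lambda^lu_l)_l$ in $\B$. By $(\ast)$ the lift can be chosen with speed $O(s(\lambda)/\lambda)$. Hence the distance from $o$ to $\varpi_\lambda^{-1}(u)$ is $O(s(\lambda))$. As $s(\epsilon\lambda)/s(\lambda)\to\epsilon$, the point $o$ converges to the vertex, that is, to the limit of the ray under dilations tending to $0$.

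\emph{Density.} Fix $r$ and $\delta$, and apply Lemma \ref{lem:geodesics} with $Y_2$ the part of the $g_\lambda$--ball $B(o,r)$ that does not lie over $\mathcal K'$. This part has measure at most $\delta$. On the other hand, the measure of a fixed ball about $o$ is bounded below by $(\ast)$. By the Bishop--Gromov inequality, every ball of radius $\epsilon$ in $B(o,r)$ then has measure at least $c(r)\epsilon^{4N}$. For small $\delta$ each such ball meets $\varpi_\lambda^{-1}(\mathcal K')$.

Together these show that $(\M,g_\lambda,o)$ converges to the completion of $(\Omega^\circ,d_\infty)$. In case (i) this completion is $\C^{k-1}/S_k$, since removing a set of real codimension $2$ does not change distances.

The density estimate and $(\ast)$ also show that $\mathfrak m_\lambda(B(o,1))$ converges to $(16\pi^3)^N$ times the $g_\infty$--volume of the unit ball about the vertex. In case (i) that volume is $\pi^N/(N!\,k!)$.
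\end{proof}

\end{document}
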